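\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\qc}{q_{\rm cr}}
\newcommand{\rc}{\rho_{\rm cr}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A Direct Proof of Subsonic-Sonic Compactness]
{A Direct Proof of Subsonic-Sonic Compactness for Multidimensional Steady Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the compactness theorem of Chen, Huang, and Wang for subsonic-sonic approximate solutions of the steady full Euler equations, in every dimension and under the original hypotheses. The main observation is that the monotonicity of the mass flux controls the fourth power of the velocity difference, up to and including the sonic speed. Combined with one linear identity, this shows that a subsequence of the velocities is Cauchy in a weighted $L^4$ space. Young measures, weak limits, and interpolation are not needed. The same argument applies to homentropic flows with a general pressure law.
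\end{abstract}

\keywords{Subsonic-sonic limit, steady flow, full Euler equations, monotonicity, strong convergence}
\subjclass[2020]{35Q31, 35M30, 76N10, 76G25, 35D30}
\maketitle

\section{Introduction}

A steady ideal polytropic gas in $\R^n$, $n\ge2$, with density $\rho$, velocity $u$, and pressure $p$ obeys
\begin{equation}\label{euler}
\begin{cases}
\dv(\rho u)=0,\\
\dv(\rho u\otimes u+pI)=0,\\
\dv(\rho uE+up)=0.
\end{cases}
\end{equation}
Here $E=\frac{q^2}{2}+\frac{p}{(\gamma-1)\rho}$, $q=|u|$, and $\gamma>1$. The sound speed, Mach number, Bernoulli function, and entropy function are
\begin{equation}\label{defs}
c=\sqrt{\frac{\gamma p}{\rho}},\qquad M=\frac qc,\qquad
B=\frac{q^2}{2}+\frac{\gamma p}{(\gamma-1)\rho},\qquad
S=\frac{\gamma p}{(\gamma-1)\rho^\gamma}.
\end{equation}
The whole state is therefore a continuous function of $(u,B,S)$:
\begin{equation}\label{state}
\rho=\Big(\frac{2B-q^2}{2S}\Big)^{\frac1{\gamma-1}},\qquad
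p=\frac{\gamma-1}{\gamma}S\rho^\gamma,\qquad
c^2=\frac{\gamma-1}{2}(2B-q^2).
\end{equation}
A state is \emph{subsonic-sonic} if $M\le1$. We read this as $q\le c$, which also makes sense at vacuum. By \eqref{state}, it is equivalent to
\[
q\le \qc(B):=\sqrt{2\tfrac{\gamma-1}{\gamma+1}B}.
\]
Let $\rc$ be the density at $q=\qc$. For fixed $(B,S)$, both $\rho$ and $c$ decrease with $q$, so
\begin{equation}\label{crit}
\rho\ge\rc\quad\text{and}\quad c\ge\qc\qquad\text{whenever } q\le\qc .
\end{equation}

Uniformly subsonic potential flows past an obstacle were constructed by Shiffman \cite{Shiffman}, Bers \cite{Bers}, and Finn-Gilbarg \cite{FG}. For the full system \eqref{euler} in a two-dimensional nozzle, see Chen-Deng-Xiang \cite{CDX}. The elliptic estimates behind these results degenerate as $M$ approaches $1$, and another source of compactness is needed to reach the sonic limit.

Compensated compactness was brought to steady flow by Morawetz \cite{Morawetz}. The subsonic-sonic limit of plane irrotational flows was obtained by Chen-Dafermos-Slemrod-Wang \cite{CDSW} and Xie-Xin \cite{XX}. Huang-Wang-Wang \cite{HWW} treated irrotational flows in all dimensions by exploiting the positivity of
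\begin{equation}\label{I}
(\rho u-\tilde\rho\tilde u)\cdot(u-\tilde u)
\end{equation}
for distinct subsonic-sonic states with the same $(B,S)$. Chen-Huang-Wang \cite{CHW} then allowed vorticity and variable $(B,S)$. Their main theorem is Theorem \ref{main} below; see \cite{CHWX,GW,WWW} for later uses of this framework.

The only earlier proof of that theorem known to us is the one in \cite{CHW}. It first upgrades the hypotheses to $H^{-1}_{loc}$--compactness by an interpolation theorem. It then combines the div-curl lemma of Murat \cite{Murat} and Tartar \cite{Tartar} with the Young measure representation theorem to obtain a commutation identity. Finally, it symmetrizes this identity on the product measure and reduces the support in two stages, first to a single speed and then to a single velocity.

The observation of this note is that \eqref{I} is bounded below by
\[
\frac{\rc}{6\qc^2}\,|u-\tilde u|^4 .
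\]
Indeed, ellipticity is lost only on the sonic sphere, and a chord of length $\ell$ in the sonic ball reaches a depth of order at least $\ell^2$. Hence two members of the approximating sequence can be compared directly, and no limit object has to be constructed or identified. Apart from the theorems of Plancherel and Rellich and basic integration theory, we quote only the $W^{2,s}$ estimate for $1-\Delta$. Under $H^{-1}_{loc}$ hypotheses, that estimate is itself a consequence of Plancherel's theorem.

Several of the ideas are borrowed. The use of \eqref{I} comes from \cite{HWW,CHW}. Deducing convergence from monotonicity goes back to Minty \cite{Minty} and Leray-Lions \cite{LL}; see Evans \cite{Evans} for an account, and Gittel \cite{Gittel} for variational inequalities in potential flow. The linear identity \eqref{hodge} is the classical mechanism behind the div-curl lemma; {\it cf.} \cite{Murat,Tartar} and Poli\v{s}evski \cite{Pol}. We derive it in full and, since the fields are bounded, apply it directly in $W^{-1,r}$. That boundedness compensates for a weak norm is also known; see Conti-Dolzmann-M\"uller \cite{CDM}. What we add is the quartic bound and the resulting Cauchy argument.

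Section 2 contains the theorem and its proof. In Section 3, the proof is carried over to homentropic flows.

\section{Compactness of Approximate Steady Full Euler Flows}

Let $\Omega\subset\R^n$ be open, and let $\ep$ run through a sequence tending to $0$. Consider measurable functions $(\rho^\ep,u^\ep,p^\ep)$ on $\Omega$ for which the quantities $c^\ep$, $M^\ep$, $B^\ep$, $S^\ep$ of \eqref{defs} are defined, and denote their errors in \eqref{euler} by
\begin{equation}\label{approx}
\begin{cases}
\dv(\rho^\ep u^\ep)=e_1(\ep),\\
\dv(\rho^\ep u^\ep\otimes u^\ep+p^\ep I)=e_2(\ep),\\
\dv(\rho^\ep u^\ep E^\ep+u^\ep p^\ep)=e_3(\ep).
\end{cases}
\end{equation}
The hypotheses are those of \cite{CHW}:

\medskip
(A.1). $M^\ep\le1$ a.e. in $\Omega$.

\smallskip
(A.2). $(B^\ep,S^\ep)$ is uniformly bounded and converges a.e. to some $(\overline B,\overline S)$. On each compact subset of $\Omega$, $S^\ep$ has a positive lower bound independent of $\ep$.

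\smallskip
(A.3). For some $r\in(1,2]$, the sequences $\curl u^\ep$ and $e_1(\ep)$ are precompact in $W^{-1,r}_{loc}(\Omega)$.

\medskip
\noindent
Here $(\curl u)_{ij}=\partial_iu_j-\partial_ju_i$. As usual, (A.3) means that the products of these sequences with any $\phi\in C_c^\infty(\Omega)$ are precompact in $W^{-1,r}(\R^n)$, the dual of $W^{1,s}(\R^n)$ with $s=\frac r{r-1}$. We write $\|\cdot\|_{-1,r}$ for its norm. We shall use the classical estimate
\begin{equation}\label{CZ}
\|(1-\Delta)^{-1}f\|_{W^{2,s}(\R^n)}\le C(n,s)\|f\|_{L^s(\R^n)},\qquad 1<s<\infty;
\end{equation}
see Stein \cite[Chapter V, \S3, Theorem 3]{Stein}.

\begin{theorem}[Compactness for the full Euler case; Chen-Huang-Wang]\label{main}
Under {\rm (A.1)--(A.3)}, a subsequence of $(\rho^\ep,u^\ep,p^\ep)$ converges a.e. in $\Omega$, and its limit $(\rho,u,p)$ satisfies $M\le1$ a.e. in $\Omega$.
\end{theorem}

\begin{proof}
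We bound \eqref{I} from below, bound its integral from above, and compare the two.

\medskip
{\it Step 1. The pointwise lower bound.}
For $B\ge0$, $S>0$, and $|u|\le\qc(B)$, let $m(u)=m(u;B,S):=\rho u$, with $\rho$ given by \eqref{state}. We claim that
\begin{equation}\label{quartic}
\big(m(v)-m(w)\big)\cdot(v-w)\ge\kappa(B,S)\,|v-w|^4
\qquad\text{for }|v|,|w|\le\qc(B),
\end{equation}
where $\kappa:=\min\{1,\rc/(6\qc^2)\}>0$ if $B>0$, and $\kappa:=1$ if $B=0$.

If $B=0$, then $v=w=0$. If $B>0$, put $z=v-w$ and $u_t=w+tz$ for $0\le t\le1$, so that
\[
|u_t|^2=t|v|^2+(1-t)|w|^2-t(1-t)|z|^2\le\qc^2-t(1-t)|z|^2 .
\]
By \eqref{state}, $\nabla_u\rho=-\rho u/c^2$. Evaluating $\rho$ and $c$ at $u_t$ and using \eqref{crit}, we find
\begin{equation}\label{chord}
\frac{d}{dt}\,m(u_t)\cdot z
=\rho\Big(|z|^2-\frac{(u_t\cdot z)^2}{c^2}\Big)
\ge\rc\Big(1-\frac{|u_t|^2}{\qc^2}\Big)|z|^2
\ge\frac{\rc}{\qc^2}\,t(1-t)|z|^4 .
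\end{equation}
Integration over $[0,1]$ gives \eqref{quartic}.

\medskip
{\it Step 2. The integral upper bound.}
Let $f,g:\R^n\to\R^n$ be bounded with compact support. Set $F=(1-\Delta)^{-1}f$ and $G=(1-\Delta)^{-1}g$, which lie in $H^2\cap W^{2,s}$. Lagrange's identity gives
\[
(1+|\xi|^2)\,a\cdot b=a\cdot b+(\xi\cdot a)(\xi\cdot b)
+\sum_{i<j}(\xi_ia_j-\xi_ja_i)(\xi_ib_j-\xi_jb_i).
\]
Take $a=\hat f(\xi)$ and $b=\overline{\hat g(\xi)}$, divide by $1+|\xi|^2$, and integrate. By Plancherel's theorem,
\begin{equation}\label{hodge}
\int f\cdot g\,dx=\langle g,F\rangle+\langle\dv f,\dv G\rangle
+\sum_{i<j}\big\langle(\curl g)_{ij},(\curl F)_{ij}\big\rangle ,
\end{equation}
where $\langle\dv f,\psi\rangle=-\int f\cdot\nabla\psi\,dx$, and similarly for the other pairings. The second entry of each pairing is controlled in $W^{1,s}$ by \eqref{CZ}. Hence
\begin{equation}\label{upper}
\Big|\int f\cdot g\,dx\Big|\le C\big(\|f\|_{L^s}+\|g\|_{L^s}\big)
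\big(\|g\|_{-1,r}+\|\dv f\|_{-1,r}+\|\curl g\|_{-1,r}\big).
\end{equation}

\medskip
{\it Step 3. The Cauchy property.}
Fix $\phi\in C_c^\infty(\Omega)$ with support $K$, and write $m^\ep=\rho^\ep u^\ep=m(u^\ep;B^\ep,S^\ep)$. By (A.1), (A.2), and \eqref{state}, $u^\ep$ and $m^\ep$ are uniformly bounded on $K$. Uniformly bounded functions supported in $K$ form a precompact set in $W^{-1,r}(\R^n)$, by Rellich's theorem and duality. So (A.3) and the product rule give a subsequence along which
\[
\phi u^\ep,\qquad \dv(\phi m^\ep),\qquad \curl(\phi u^\ep)
\]
all converge in $W^{-1,r}(\R^n)$. For two indices $\ep,\delta$ of this subsequence, put
\[
I^{\ep,\delta}:=(m^\ep-m^\delta)\cdot(u^\ep-u^\delta).
\]
Then \eqref{upper}, with $f=\phi(m^\ep-m^\delta)$ and $g=\phi(u^\ep-u^\delta)$, yields
\begin{equation}\label{zero}
\int\phi^2I^{\ep,\delta}\,dx\to0\qquad\text{as }\ep,\delta\to0 .
\end{equation}

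The function $\overline\kappa:=\kappa(\overline B,\overline S)$ is measurable, and $0<\overline\kappa\le1$ a.e. For a.e. $x\in K$, the pairs $(u^\ep(x),u^\delta(x))$ are bounded, and each of their cluster points $(v,w)$ as $\ep,\delta\to0$ satisfies $|v|,|w|\le\qc(\overline B(x))$. Since $m$ is continuous in $(u,B,S)$, inequality \eqref{quartic} with parameters $(\overline B(x),\overline S(x))$ shows that
\[
\liminf_{\ep,\delta\to0}\big(I^{\ep,\delta}-\overline\kappa\,|u^\ep-u^\delta|^4\big)\ge0
\qquad\text{a.e. in }K .
\]
The expression in parentheses is uniformly bounded on $K$. Fatou's lemma, applied along any sequence of pairs $(\ep,\delta)\to(0,0)$, and \eqref{zero} therefore give
\[
\int\phi^2\,\overline\kappa\,|u^\ep-u^\delta|^4\,dx\to0\qquad\text{as }\ep,\delta\to0 .
\]

Thus $u^\ep$ is Cauchy in $L^4(\phi^2\overline\kappa\,dx)$, and a further subsequence converges a.e. on $\{\phi\ne0\}$. Countably many such sets cover $\Omega$, so a diagonal subsequence converges a.e. in $\Omega$. By \eqref{state} and (A.2), $\rho^\ep$, $p^\ep$, and $c^\ep$ converge a.e. with it, and the inequality $q^\ep\le c^\ep$ passes to the limit.
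\end{proof}

\begin{remark}
Stagnation, sonic states, and vacuum in the limit are all allowed. Where $\overline B>0$, the limit has $\rho\ge\rc>0$, and $M=q/c$ is an ordinary quotient. Where $\overline B=0$, it has $\rho=p=q=c=0$.
\end{remark}

\begin{remark}
Steps 1 and 2 also give a stability estimate. Let $(\rho,u)$ and $(\tilde\rho,\tilde u)$ be locally bounded subsonic-sonic fields with the same functions $B(x)$ and $S(x)>0$. With $f=\phi(\rho u-\tilde\rho\tilde u)$ and $g=\phi(u-\tilde u)$, the integral $\int\phi^2\kappa(B,S)|u-\tilde u|^4dx$ is at most the right-hand side of \eqref{upper}.
\end{remark}

The convergence theorem of \cite{CHW} follows at once.

\begin{theorem}[Convergence to a weak solution]\label{conv}
Assume {\rm (A.1)--(A.3)}, and let $e_j(\ep)\to0$ in $\mathcal D'(\Omega)$ for $j=1,2,3$. Then the limit in Theorem {\rm\ref{main}} is a subsonic-sonic weak solution of \eqref{euler}.
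\end{theorem}

\begin{proof}
The fluxes in \eqref{approx} are $\rho^\ep u^\ep$, $\rho^\ep u^\ep\otimes u^\ep+p^\ep I$, and $\rho^\ep u^\ep B^\ep$. They are locally uniformly bounded and converge a.e., hence in $L^1_{loc}(\Omega)$.
\end{proof}

The two nozzle applications in \cite[Sections 3--4]{CHW} use Theorem \ref{main} only through its statement, so they need no change.

\section{Compactness of Approximate Steady Homentropic Flows}

Now let $p=p(\rho)$ belong to $C^1([0,\infty))\cap C^2((0,\infty))$, with $p'>0$ and $2p'+\rho p''>0$ on $(0,\infty)$. In this setting
\[
c^2=p'(\rho),\qquad B=\frac{q^2}{2}+h(\rho),\qquad h(\rho)=\int_1^\rho\frac{p'(\tau)}{\tau}\,d\tau .
\]
Let $\rho^\ep>0$ and $u^\ep$ be locally Lipschitz for each $\ep$, define $e_1(\ep)$ and $e_2(\ep)$ by \eqref{approx}, and assume:

\medskip
(B.1). $M^\ep\le1$ in $\Omega$.

\smallskip
(B.2). $B^\ep$ is uniformly bounded, and $\sup_{\ep,x}B^\ep(x)<h(\infty)$.

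\smallskip
(B.3). $\curl u^\ep$, $e_1(\ep)/\rho^\ep$, and $e_2(\ep)/\rho^\ep$ are bounded sequences of measures.

\medskip
\noindent
These are the conditions of \cite[Theorem 2.2]{CHW}, with two assumptions made explicit that are used in the proof there. One is enough regularity to differentiate $B^\ep$ by the chain rule. The other is the inequality in (B.2), which is automatic when $h(\infty)=\infty$, as for $\gamma$-law and isothermal gases. It cannot be dropped in general: consider $p=\log(1+\rho)$, $\rho^\ep=1/\ep$, and $u^\ep=0$.

\begin{theorem}[Compactness for the homentropic case]\label{hom}
Under {\rm (B.1)--(B.3)}, a subsequence of $(\rho^\ep,u^\ep)$ converges a.e. in $\Omega$, and its limit satisfies $M\le1$ a.e. in $\Omega$.
\end{theorem}

\begin{proof}
It suffices to supply the inputs of Step 3 above.

\medskip
{\it Step 1. Bounds and the convergence of $B^\ep$.}
This step follows \cite{CHW}. The inequalities $h(\rho^\ep)\le B^\ep$ and $|u^\ep|^2\le p'(\rho^\ep)$ bound $\rho^\ep$ and $u^\ep$ uniformly. The first two equations of \eqref{approx} give
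\[
\partial_iB^\ep=\sum_ju_j^\ep(\curl u^\ep)_{ij}+\frac{e_{2i}(\ep)-u_i^\ep e_1(\ep)}{\rho^\ep}.
\]
So $B^\ep$ is bounded in $W^{1,1}_{loc}$, and a subsequence converges a.e. Moreover, $\curl u^\ep$ and $e_1(\ep)$ are bounded sequences of measures. This implies (A.3) for $1<r<\frac n{n-1}$, because $W^{1,s}$ with $s>n$ embeds compactly into the continuous functions on a ball.

\medskip
{\it Step 2. The pointwise lower bound.}
Put $H=h+p'/2$. Then $H>h$ and $H'=(2p'+\rho p'')/(2\rho)>0$. Also $H(0+)=h(0+)$, since both are $-\infty$ unless $p'(0)=0$. For $h(0+)<B<h(\infty)$, define $\rc=H^{-1}(B)$ and $\qc^2=p'(\rc)$. The density $\rho=h^{-1}(B-q^2/2)$ satisfies $\nabla_u\rho=-\rho u/c^2$ and
\[
c^2-q^2=2\big(H(\rho)-H(\rc)\big),\qquad \qc^2-q^2=2\big(h(\rho)-h(\rc)\big).
\]
Hence $q\le c$ exactly when $q\le\qc$, that is, when $\rho\in J:=[\rc,h^{-1}(B)]$. In that range,
\[
\rho\Big(1-\frac{q^2}{c^2}\Big)=\frac{c^2-q^2}{h'(\rho)}\ge\theta(B)\,(\qc^2-q^2),
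\qquad \theta(B):=\frac{\min_JH'}{(\max_Jh')^2},
\]
and $\theta$ is positive and continuous. The computation \eqref{chord}, with $\theta$ in place of $\rc/\qc^2$, proves \eqref{quartic} with $\kappa=\min\{1,\theta/6\}$.

If $h(0+)$ is finite and $B=h(0+)$, the only state is $(\rho,u)=(0,0)$, and we set $\qc=0$ and $\kappa=1$. The functions $\qc$, $\rho$, and $m=\rho u$ remain continuous there, because $\qc^2\le2(B-h(0+))$ and $\rho\le h^{-1}(B)$.

Step 3 of the proof of Theorem \ref{main} now applies, with the parameter $S$ omitted.
\end{proof}

\begin{remark}
If also $e_1(\ep),e_2(\ep)\to0$ in $\mathcal D'(\Omega)$, then the limit solves the first two equations of \eqref{euler} weakly, by the argument for Theorem \ref{conv}.
\end{remark}

\end{document}
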